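\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=2pt,topsep=3pt}

\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\univ}{\mathscr{U}}
\newcommand{\alg}{\mathscr{A}_\hbar}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\sphere}{\mathbb{S}^2_\lambda}
\newcommand{\I}{\mathrm{i}}
\newcommand{\li}{\mathrm{left}}
\newcommand{\sK}{\mathbin{*_\hbar}}
\newcommand{\sAL}{\mathbin{*'_\hbar}}
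\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ad}{Ad}

\title{Comparison and Continuity of Wick-type Star Products\\
through multiplication by linear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Esposito, Schmitt and Waldmann proved that the star products of Karabegov
  and of Alekseev-Lachowska on compact coadjoint orbits coincide, and that on
  the 2-sphere this product is continuous in the quotient-$T_R$-topology for
  all $R \geq 0$. We give short proofs of both theorems. In each case the only
  product we compute has a linear function as its left factor, and
  associativity does the rest. Continuity follows from one induction on the
  degree and needs no closed formula for the star product.
\end{abstract}

\tableofcontents

\section{Introduction}
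\label{sec:introduction}

A formal star product \cite{bayen} is a power series in $\hbar$ which need not
converge. One way to obtain algebras for numerical values of $\hbar$ is to
start from functions on which the product makes sense, usually polynomials,
and to complete them in a locally convex topology for which it is continuous.
The $T_R$-topologies of \cite{waldmann} serve this purpose.

On a coadjoint orbit of a compact semisimple Lie group there are two
constructions of an invariant product of polynomials. Karabegov
\cite{karabegov98,karabegov99} uses a representation of the Lie algebra by
first order differential operators, while Alekseev and Lachowska \cite{al}
invert the Shapovalov pairing. The two main theorems of Esposito, Schmitt and
Waldmann \cite{esw} concern these products, and the aim of this paper is to
prove them more simply. The first is Theorem~\ref{thm:comparison} below.

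\begin{maintheorem}\label{main:i}
  Fix an invariant complex structure on a coadjoint orbit of a compact
  connected semisimple Lie group $K$. Away from countably many poles in
  $\hbar$, the Alekseev-Lachowska product $\sAL$ of two $K$-finite functions
  equals their Karabegov product $\sK$, taken for the trivial Karabegov class.
\end{maintheorem}

The proof in \cite{esw} evaluates Karabegov's symbol map on a
Poincar\'e-Birkhoff-Witt basis, differentiates arbitrary symbols, and expands
both factors in terms of symbols. We observe that Karabegov's algebra is
generated by linear functions, so that a single computation in degree one
suffices. In exchange we use that $\sAL$ is associative, which is the main
result of \cite{al}. Remark~\ref{rem:associativity} shows how to avoid this
input in a few lines.

The larger simplification concerns the second theorem, which is
Theorem~\ref{thm:continuity} below. Here $\lambda > 0$ is proportional to the
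radius of the sphere. The introduction of \cite{esw} states the case
$\lambda = 1$.

\begin{maintheorem}\label{main:ii}
  Let $\hbar \in \mathbb{C} \setminus \{0\}$ with
  $\lambda/\hbar \notin \mathbb{N}$. Then $\sK$ is defined on all polynomials
  on the 2-sphere $\sphere$, and for every $R \geq 0$ it is continuous in the
  quotient-$T_R$-topology.
\end{maintheorem}

In \cite{esw} this is deduced from Main Theorem~\ref{main:i} by inverting the
Shapovalov pairing of $\lie{sl}_2$, lifting the resulting series to
polynomials on $\mathbb{C}^2$, estimating it in a second topology, and proving
that the two topologies agree. Later proofs and generalizations also begin
with an explicit series for the product. Schmitt \cite{schmitt} obtains one
for all semisimple orbits, Schmitt and Sch\"otz \cite{schmittschoetz} obtain
one by phase space reduction, and Heins, Moucha, Roth and Sugawa \cite{hmrs}
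write it in terms of Peschl-Minda derivatives and apply Cauchy estimates.
These papers use locally uniform convergence on a complexification, which on
the sphere corresponds to $R = 0$.

Our proof uses none of these steps. With $t = \hbar/\lambda$, Karabegov's
definition gives for a coordinate $z_a$ and a monomial $m$ of degree $d$
\[
  z_a \sK m = (1 - td)\, z_a m + t\, D_a m,
\]
where $D_a m$ has degree at most $d$. Solving for $z_a m$ and using
associativity, we express $(z_a m) \sK q$ through products whose left factor
has smaller degree. The divisor $1 - td$ grows linearly in $d$ and compensates
for the growth caused by differentiation. What remains is an exponential
factor times a binomial coefficient.

The closest earlier argument is the alternative proof sketched in the last
remark of \cite{esw}, which refers to Schmitt's master's thesis for details.
It also starts from Karabegov's operators and their leading terms. It then
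needs explicit formulas for a lift of the symbol map and for its inverse, as
well as the continuity theorem for the Gutt star product \cite{gutt}. The
formula for $z_a \sK m$ is not new: for integral $1/t$ it is the linear case
of the coherent state product on the fuzzy sphere \cite{fuzzy}. Iterating
multiplication by one linear factor is a familiar device for the Gutt product
\cite{gutt,stapor}. Our contribution is to estimate the above recursion
directly, without solving it.

Section~\ref{sec:preliminaries} recalls the two constructions and states the
results we quote. Sections~\ref{sec:comparison} and~\ref{sec:continuity} prove
Main Theorems~\ref{main:i} and~\ref{main:ii} and are independent of each
other. No result of \cite{esw} is used.

\subsubsection*{Notation}

Throughout, $\hbar$ is a non-zero complex number and
$\mathbb{N} = \{1, 2, \dots\}$. Functions are complex valued. We write
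$\univ(\lie g)$ for the universal enveloping algebra of $\lie g$ and $S$ for
its antipode.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Orbits and linear functions}

Let $K$ be a compact connected semisimple Lie group with Lie algebra $\lie k$.
The Killing form $B$ identifies a coadjoint orbit with an adjoint orbit
$\orb = \Ad_K \mu \cong K/K^\mu$, where $\mu \in \lie k$. The stabilizer
$K^\mu$ is connected. Let $\lie g$ and $\lie g_0$ be the complexified Lie
algebras of $K$ and $K^\mu$. An invariant complex structure on $\orb$
corresponds to a $K^\mu$-stable decomposition
\[
  \lie g = \lie n^- \oplus \lie g_0 \oplus \lie n^+,
  \qquad W = W_- + W_0 + W_+,
\]
such that $\lie n^+$ and $\lie n^-$ give the tangent vectors at $\mu$ of type
$(1,0)$ and $(0,1)$, see \cite{bfr}. The subalgebras $\lie n^\pm$ are the
positive and negative parts of a $\mathbb{Z}$-grading of $\lie g$.

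We regard functions on $\orb$ as right $K^\mu$-invariant functions on $K$ via
$k \mapsto \Ad_k \mu$. For $u \in \univ(\lie g)$ let $u^\li$ be the
corresponding left invariant differential operator on $K$. The restrictions of
polynomials on $\lie k$ to $\orb$ form the space $\Pol(\orb)$, which is also
the space of $K$-finite functions \cite[Lemma~15]{karabegov98}.

Both constructions depend on a character $\chi \colon \lie g_0 \to \mathbb{C}$
which is imaginary on $\lie k \cap \lie g_0$. We extend it by zero on
$\lie n^\pm$ and assume that $\chi([\,\cdot\,, \cdot\,])$ pairs $\lie n^+$ and
$\lie n^-$ non-degenerately. The choice $\chi = -\I B(\mu, \cdot\,)$ quantizes
the Kirillov-Kostant-Souriau form. Each $Z \in \lie g$ defines a linear
function $s_Z \in \Pol(\orb)$ by
\begin{equation}\label{eq:linear}
  s_Z(k) = \frac{1}{\hbar}\, \chi(\Ad_{k^{-1}} Z).
\end{equation}

\subsection{The product of Karabegov}

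For $Z \in \lie k$ let $\xi_Z$ be the $(1,0)$-part of the vector field on
$\orb$ with flow $\Ad_{\exp(-\tau Z)}$. Extend this complex linearly to
$Z \in \lie g$ and put
\[
  \ell_Z = \xi_Z + s_Z.
\]
In the notation of \cite{esw} this is $\xi_Z - \frac{\I}{\hbar} f_Z$ for the
equivariant family with $f_Z(\mu) = \I \chi(Z)$. That the family does not
depend on $\hbar$ is the meaning of a trivial Karabegov class. Since
$\exp(-\tau Z) k = k \exp(-\tau \Ad_{k^{-1}} Z)$ and the complex structure is
invariant, we have
\begin{equation}\label{eq:xi}
  (\xi_Z q)(k) = -\bigl(W_+^\li q\bigr)(k),
  \qquad \text{where } W = \Ad_{k^{-1}} Z.
\end{equation}

\begin{theorem}[Karabegov \cite{karabegov99}]\label{thm:karabegov}
  The map $Z \mapsto \ell_Z$ extends to a representation $\ell$ of
  $\univ(\lie g)$. Let $\alg = \ell(\univ(\lie g)) 1 \subseteq \Pol(\orb)$.
  \begin{enumerate}
  \item The formula $(\ell(u) 1) \sK q = \ell(u) q$ gives a well-defined
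    associative product on $\alg$ with unit $1$.
  \item For all but countably many $\hbar$ one has $\alg = \Pol(\orb)$. For
    fixed polynomials $p, q$ and $k \in K$, the value $(p \sK q)(k)$ is a
    rational function of $\hbar$.
  \end{enumerate}
\end{theorem}

Part \textit{i.)} is the definition of the product, and it is the only part
needed for the sphere.

\subsection{The product of Alekseev-Lachowska}

Let $\varphi$ be the linear functional on $\univ(\lie g)$ which vanishes on
$\lie n^- \univ(\lie g) + \univ(\lie g) \lie n^+$ and restricts on
$\univ(\lie g_0)$ to the unital homomorphism extending $\chi/\hbar$. Thus
$\varphi = \chi/\hbar$ on $\lie g$. The Shapovalov pairing is
\[
  (y, x) = \varphi(S(x) y),
  \qquad y \in \univ(\lie n^-), \quad x \in \univ(\lie n^+).
\]
Call $\hbar$ \emph{regular} if this pairing is non-degenerate. In that case
choose dual homogeneous bases $(y_i)$ of $\univ(\lie n^-)$ and $(x_i)$ of
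$\univ(\lie n^+)$, and define for $p, q \in \Pol(\orb)$
\begin{equation}\label{eq:al}
  p \sAL q = \sum_i \bigl(y_i^\li p\bigr) \bigl(x_i^\li q\bigr).
\end{equation}
The sum is finite, because polynomials are matrix coefficients of finite
dimensional representations, on which homogeneous elements of large degree act
by zero.

\begin{theorem}[Alekseev-Lachowska \cite{al}]\label{thm:al}
  All but countably many $\hbar$ are regular, and for regular $\hbar$ the
  product $\sAL$ on $\Pol(\orb)$ is associative with unit $1$. For fixed
  $p, q$ and $k$, the value $(p \sAL q)(k)$ is a rational function of $\hbar$.
\end{theorem}

See Propositions~3.1, 3.2 and~4.5 of \cite{al}. The proof of Theorem~4.9 there
gives the invariance and the associativity equation at each regular $\hbar$,
before passing to formal series.

\section{The two products coincide}
\label{sec:comparison}

The precise form of Main Theorem~\ref{main:i} is as follows.

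\begin{theorem}\label{thm:comparison}
  Let $\orb$, its complex structure and $\chi$ be as above.
  \begin{enumerate}
  \item If $\hbar$ is regular, then $p \sK q = p \sAL q$ for all
    $p, q \in \alg$.
  \item For all $p, q \in \Pol(\orb)$ and $k \in K$ the rational functions
    $(p \sK q)(k)$ and $(p \sAL q)(k)$ of $\hbar$ are equal. In particular
    they have the same poles and agree everywhere else.
  \end{enumerate}
\end{theorem}

We first treat a linear left factor.

\begin{lemma}\label{lem:linear}
  If $\hbar$ is regular, then $s_Z \sAL q = \ell_Z q$ for all $Z \in \lie g$
  and $q \in \Pol(\orb)$.
\end{lemma}

\begin{proof}
  Fix $k \in K$ and put $W = \Ad_{k^{-1}} Z$ and
  $x = \varphi(W) 1 - W_+ \in \univ(\lie n^+)$. By \eqref{eq:linear} and
  \eqref{eq:xi} we have $(\ell_Z q)(k) = (x^\li q)(k)$. For
  $y = Y_1 \cdots Y_j$ with $Y_1, \dots, Y_j \in \lie n^-$, differentiating
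  \eqref{eq:linear} gives
  \[
    \bigl(y^\li s_Z\bigr)(k)
    = \varphi\bigl([\dots[W, Y_1], \dots, Y_j]\bigr)
    = \varphi(W y)
    = \varphi(W) \varphi(y) + \varphi(W_+ y)
    = (y, x).
  \]
  The second and third steps use that $\varphi$ vanishes on the right ideal
  $\lie n^- \univ(\lie g)$, which contains $W_- y$ and, for $j \geq 1$, also
  $y$ and $W_0 y$. Now $\sum_i (y_i, x) x_i = x$ by duality of the bases, so
  \eqref{eq:al} yields $(s_Z \sAL q)(k) = (x^\li q)(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
  Let $u = Z_1 \cdots Z_j$ with $Z_1, \dots, Z_j \in \lie g$. By
  Lemma~\ref{lem:linear} and associativity,
  \[
    \ell(u) q = \bigl(s_{Z_1} \sAL \cdots \sAL s_{Z_j}\bigr) \sAL q.
  \]
  Taking $q = 1$ shows that the bracket is $\ell(u) 1$. Hence
  $(\ell(u) 1) \sAL q = \ell(u) q$, which is the definition of $\sK$. This
  proves \textit{i.)}. The rational functions in \textit{ii.)} therefore agree
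  outside a countable set, so they are equal.
\end{proof}

\begin{remark}\label{rem:associativity}
  The associativity of $\sAL$ can be avoided. Following \cite{karabegov98},
  put $s_u(k) = \varphi(u')$ for $u \in \univ(\lie g)$, where
  $u' = \Ad_{k^{-1}} u$. The commutator computation above and its mirror image
  give $(y^\li s_u)(k) = \varphi(u' y)$ and
  $(x^\li s_w)(k) = \varphi(S(x) w')$. By the Poincar\'e-Birkhoff-Witt theorem
  there is an $x \in \univ(\lie n^+)$ with
  $\varphi(u'\, \cdot\,) = \varphi(S(x)\, \cdot\,)$. Hence
  $(s_u \sAL s_w)(k) = (x^\li s_w)(k) = s_{uw}(k)$, which is the identity
  underlying \cite[Section~3]{esw}. Lemma~\ref{lem:linear} now gives
  $s_{Zw} = \ell_Z s_w$, so $s_u = \ell(u) 1$, and \textit{i.)} follows again.
\end{remark}

\section{Continuity on the 2-sphere}
\label{sec:continuity}

Let $K = \mathrm{SU}(2)$, $H = \operatorname{diag}(1, -1)$,
$\lie n^+ = \mathbb{C} E_{12}$ and $\lie n^- = \mathbb{C} E_{21}$, where the
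$E_{ij}$ are the matrix units. For $\lambda > 0$ let $\sphere$ be the orbit
through $\mu = \frac{\I \lambda}{8} H$. The character
$\chi = -\I B(\mu, \cdot\,)$ satisfies $\chi(H) = \lambda$. We put
$t = \hbar/\lambda$ and assume from now on that $1/t \notin \mathbb{N}$.

\subsection{Coordinates, topology and a recursion}

For a $2 \times 2$ matrix $A$ let $z_A(k) = (k^{-1} A k)_{11}$, and write
$z_a = z_{\sigma_a}$ for the Pauli matrices $\sigma_1, \sigma_2, \sigma_3$.
Then $\Ad_k \mu = \frac{\I \lambda}{8} \sum_a z_a(k) \sigma_a$. So
$z_1, z_2, z_3$ are linear coordinates on $\lie k$, and the monomials $z^I$
with $I \in \mathbb{N}_0^3$ span $\Pol(\sphere)$.

For $R \geq 0$ the $T_R$-topology on $\mathbb{C}[z_1, z_2, z_3]$ is defined by
the norms $\sum_I a_I z^I \mapsto \sum_I \abs{a_I} (\abs{I}!)^R C^{\abs{I}}$
with $C \geq 1$. It does not depend on the choice of linear coordinates, since
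a linear substitution multiplies the $\ell^1$-norm of the coefficients in
degree $d$ by at most the $d$-th power of a constant. The
\emph{quotient-$T_R$-topology} on $\Pol(\sphere)$ is therefore defined by
\begin{equation}\label{eq:seminorms}
  \norm{p}_{R,C}
  = \inf \Bigl\{ \sum_I \abs{a_I}\, (\abs{I}!)^R\, C^{\abs{I}}
    \Bigm| p = \sum_I a_I z^I \text{ on } \sphere \Bigr\},
  \qquad C \geq 1.
\end{equation}

Let $\mathcal{B}_n \subseteq \Pol(\sphere)$ be the set of all functions
$\sum_{\abs{I} \leq n} a_I z^I$ with $\sum_I \abs{a_I} \leq 1$. These sets are
absolutely convex and increase with $n$.

\begin{lemma}\label{lem:recursion}
  We have $\alg = \Pol(\sphere)$. For every monomial $m$ of degree $d$,
  \begin{equation}\label{eq:recursion}
    z_a \sK m = (1 - td)\, z_a m + t\, D_a m
    \qquad \text{with} \quad D_a m \in d\, \mathcal{B}_d.
  \end{equation}
  In particular,
  $z_a \sK \mathcal{B}_n \subseteq (1 + 2 \abs{t} n)\, \mathcal{B}_{n+1}$.
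\end{lemma}

\begin{proof}
  Let $A, A'$ be traceless, $W = k^{-1} A k$ and $W' = k^{-1} A' k$. Then
  $W_0 = W_{11} H$ and $W_+ = W_{12} E_{12}$. So \eqref{eq:linear} gives
  $t s_A = z_A$, and \eqref{eq:xi} gives, at the point $k$,
  \[
    \xi_A z_{A'}
    = -W_{12}\, [W', E_{12}]_{11}
    = W_{12} W'_{21}
    = z_{AA'} - z_A z_{A'}.
  \]
  By the Leibniz rule and Euler's identity,
  \[
    t \ell_{\sigma_a} m
    = z_a m + t \sum_{b=1}^3 (z_{\sigma_a \sigma_b} - z_a z_b)
      \frac{\partial m}{\partial z_b}
    = (1 - td)\, z_a m + t\, D_a m,
    \qquad
    D_a m := \sum_{b=1}^3 z_{\sigma_a \sigma_b} \frac{\partial m}{\partial z_b}.
  \]
  Each $z_{\sigma_a \sigma_b}$ is $1$ or of the form $\pm \I z_c$, so
  $D_a m \in d\, \mathcal{B}_d$. The space $\alg$ contains $1$ and is stable
  under $\ell_{\sigma_a}$. As $1 - td \neq 0$, induction on $d$ shows that it
  contains every monomial. Finally $z_a = t \ell_{\sigma_a} 1$, so
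  $z_a \sK m = t \ell_{\sigma_a} m$.
\end{proof}

\subsection{The continuity estimate}

The constant
\[
  \kappa = (1 + 3 \abs{t}) \sup_{d \in \mathbb{N}_0} \frac{d + 1}{\abs{1 - td}}
  \geq 1
\]
is finite, because no denominator vanishes and the quotient tends to
$1/\abs{t}$.

\begin{proposition}\label{prop:estimate}
  For all $d, n \in \mathbb{N}_0$ we have
  \[
    \mathcal{B}_d \sK \mathcal{B}_n \subseteq c_{d,n}\, \mathcal{B}_{d+n},
    \qquad \text{where } c_{d,n} = \kappa^d \binom{d + n}{d}.
  \]
\end{proposition}

\begin{proof}
  Fix $q \in \mathcal{B}_n$ and use induction on $d$. The case $d = 0$ is
  trivial. For the step from $d$ to $d + 1$ it suffices, by absolute convexity
  and since $c_{d,n} \leq c_{d+1,n}$, to treat a left factor $z_a m$ with $m$
  a monomial of degree $d$. Multiply \eqref{eq:recursion} by $q$ from the
  right. Associativity gives
  \begin{equation}\label{eq:step}
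    (1 - td)\, (z_a m) \sK q = z_a \sK (m \sK q) - t\, (D_a m) \sK q.
  \end{equation}
  By induction, $m \sK q \in c_{d,n} \mathcal{B}_{d+n}$ and
  $(D_a m) \sK q \in d\, c_{d,n} \mathcal{B}_{d+n}$. By
  Lemma~\ref{lem:recursion}, $(z_a m) \sK q$ thus lies in
  $c\, \mathcal{B}_{d+n+1}$ with
  \[
    c = \frac{1 + 2 \abs{t} (d + n) + \abs{t} d}{\abs{1 - td}}\, c_{d,n}
    \leq \kappa\, \frac{d + n + 1}{d + 1}\, c_{d,n}
    = c_{d+1,n}. \qedhere
  \]
\end{proof}

Together with Lemma~\ref{lem:recursion}, the next theorem proves Main
Theorem~\ref{main:ii}.

\begin{theorem}\label{thm:continuity}
  Let $\lambda/\hbar \notin \mathbb{N}$, $R \geq 0$ and $C \geq 1$, and put
  $C' = 2^{R+1} \kappa C$. Then
  \[
    \norm{p \sK q}_{R,C} \leq \norm{p}_{R,C'}\, \norm{q}_{R,C'}
    \qquad \text{for all } p, q \in \Pol(\sphere).
  \]
\end{theorem}

\begin{proof}
  On $\mathcal{B}_N$ the seminorm \eqref{eq:seminorms} is at most
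  $(N!)^R C^N$. For monomials $m, m'$ of degrees $d, n$,
  Proposition~\ref{prop:estimate} and $\binom{d+n}{d} \leq 2^{d+n}$ give
  \[
    \norm{m \sK m'}_{R,C}
    \leq \kappa^d \binom{d+n}{d} \bigl((d+n)!\bigr)^R C^{d+n}
    \leq (d!)^R (C')^d \cdot (n!)^R (C')^n.
  \]
  Expand $p$ and $q$ in monomials, apply the triangle inequality, and take the
  infimum over all such expansions.
\end{proof}

\begin{remark}[The completion]
  Since $\abs{z_a} \leq 1$ on $\sphere$, the seminorms \eqref{eq:seminorms}
  dominate the supremum norm. So the topology is Hausdorff, and $\sK$ extends
  to the completion, which becomes a Fr\'echet algebra. By \eqref{eq:step},
  the product of two polynomials is rational in $\hbar$ with poles in
  $P = \{\lambda/n \mid n \in \mathbb{N}\}$. The constant $\kappa$ is locally
  bounded on $\mathbb{C} \setminus (P \cup \{0\})$. On this set the product of
  two elements of the completion is therefore a locally uniform limit of
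  holomorphic functions of $\hbar$, and hence holomorphic.
\end{remark}

\begin{remark}[Projective spaces]
  The same proof works for $\mathbb{CP}^{N-1}$, with $K = \mathrm{SU}(N)$,
  $\lie n^+ = \operatorname{span}\{E_{1j} \mid j \geq 2\}$ and
  $\chi(W) = \lambda W_{11}$. One again finds
  $\xi_A z_{A'} = \sum_{j \geq 2} W_{1j} W'_{j1} = z_{AA'} - z_A z_{A'}$.
  Replace the Pauli matrices by the $N^2 - 1$ non-trivial monomials in the
  clock and shift matrices. They form a basis of $\lie{sl}_N(\mathbb{C})$, and
  a product of two of them is a phase times another one or the identity. So
  Lemma~\ref{lem:recursion} and Theorem~\ref{thm:continuity} hold with the
  same constants.
\end{remark}

\end{document}
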